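\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\sfT}{\mathsf T}
\newcommand{\wideand}{\quad\text{ and }\quad}

\title[Complement minimally non-totally unimodular matrices via parity]{An elementary classification of complement minimally non-totally unimodular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Choi and Vall\'ee showed that every complement minimally non-totally unimodular matrix comes from one of the cycle matrices $C_3$ and $C_5$ by complements and permutations.
Their proof relies on the list of excluded minors for the matroids that are binary or ternary.
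We give a short self-contained proof, which uses only linear algebra and a shortest odd cycle in a graph.
\end{abstract}
\maketitle

\section{Introduction}

Truemper~\cite{Truemper1980} studied the $0,1$ matrices that stay totally unimodular under all row and column complements, together with those that stay minimally non-totally unimodular.
Both classes reappear in the decomposition of totally equimodular matrices of full row rank by Chervet, Grappe, and Vall\'ee~\cite{CGV}, where the second class encodes the blocks called \emph{thick te-interlaces}.
These authors conjectured that this class has essentially two members.
Choi and Vall\'ee~\cite[Theorem~1.1]{CV} confirmed the conjecture, and we give an elementary proof of their result.
The terms used in the statement are defined in Section~\ref{sec:complements}.

\begin{theorem}\label{thm:main}
A $0,1$ matrix is complement minimally non-totally unimodular if and only if complement operations and permutations of rows and columns transform it into one of
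$$
    C_3=\begin{bmatrix}
        1&1&0\\
        0&1&1\\
        1&0&1
    \end{bmatrix} \wideand
    C_5=\begin{bmatrix}
        1&1&0&0&0\\
        0&1&1&0&0\\
        0&0&1&1&0\\
        0&0&0&1&1\\
        1&0&0&0&1
    \end{bmatrix}.
$$
\end{theorem}

The theorem implies that thick te-interlaces have size $4$ or $6$, and hence that simplicial cones with a totally equimodular matrix of generators have regular unimodular Hilbert triangulations~\cite[Corollaries~1.2 and~1.3]{CV}.
The bound on the size is also used in the recognition algorithm of Grappe and Vall\'ee~\cite[Proposition~3.5]{GV}.

The proof in~\cite{CV} associates a matroid with the matrix and shows, by Truemper's almost-representation theorem~\cite{Truemper1992book}, that it is an excluded minor for the matroids that are binary or ternary.
It then applies the classification of these excluded minors by Mayhew, Oporowski, Oxley, and Whittle~\cite{MOOW}, which in turn rests on Truemper's structure theory of almost-regular matroids.

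Our proof needs none of these results.
Given a complement minimally non-totally unimodular matrix~$B$, we consider the graph~$G_B$ whose adjacency matrix is $BB^{\sfT}$ modulo two.
Section~\ref{sec:complements} reproves two known parity properties of~$B$.
In Section~\ref{sec:graph}, we show that if $B$ has order greater than three, then $G_B$ has no triangle and no induced pair of disjoint edges.
The parity properties then force $G_B$ to be a $5$-cycle.
Section~\ref{sec:proof} recovers $B$ from this cycle and proves the converse.

The tools themselves are classical.
The Gram matrix modulo two is familiar from the eventown and oddtown problems; see Berlekamp~\cite{Berlekamp}.
Row complements act on~$G_B$, once an isolated vertex is added, by Seidel switching~\cite{Seidel} and relabeling.
The odd cycle argument in Proposition~\ref{prop:cycle} is the usual first step in describing the graphs with no triangle and no induced pair of disjoint edges.
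See Chung, Gy\'arf\'as, Tuza, and Trotter~\cite{CGTT} for these graphs, and Frankl and F\"uredi~\cite{FF} for the corresponding theorem on triple systems.
What is new here is the reduction of Theorem~\ref{thm:main} to that argument.

\section{Complements and parity}\label{sec:complements}

A matrix is \emph{totally unimodular} when all its minors lie in $\{0,\pm1\}$.
It is \emph{minimally non-totally unimodular} when it fails this condition while all its proper submatrices satisfy it.
The \emph{row-$i$ complement} of a $0,1$ matrix~$B$ with rows $b_1,\ldots,b_m$ replaces $b_k$ by $b_k+b_i$ modulo two for each $k\neq i$.
The \emph{column-$j$ complement} does the same with columns.
These operations are involutions, and we write $\cO(B)$ for the orbit of~$B$ under them.
We call $B$ \emph{complement minimally non-totally unimodular} when $\cO(B)$ consists of minimally non-totally unimodular matrices.
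This property is invariant under complements and under permutations of rows and columns.

The \emph{weight} of a $0,1$ vector is its number of ones, and $\one$ is the all-ones vector.
We say that a matrix \emph{contains}~$U$ if it has a submatrix equal to~$U$ up to the order of the rows and columns.

The first lemma goes back to Camion and Gomory~\cite{Camion}; see also~\cite[Lemma~2.3]{CV}.
Its standard proof uses Jacobi's identity: for a matrix~$B$ of order~$m$, each $2\times2$ minor of the adjugate of~$B$ is $\pm\det B$ times a minor of~$B$ of order $m-2$.

\begin{lemma}\label{lem:camion}
A minimally non-totally unimodular $0,1$ matrix~$B$ is square of order $m\geq3$, has determinant $\pm2$, and satisfies
\begin{equation}\label{eq:kernel}
    \ker B=\ker B^{\sfT}=\{0,\one\}\quad\text{over }\F_2.
\end{equation}
In particular, its rows and columns have positive even weight.
If $m=3$, then $B=C_3$ up to a row permutation.
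\end{lemma}
\begin{proof}
Some square submatrix has determinant~$d$ with $|d|\geq2$, and by minimality it is~$B$.
No $0,1$ matrix of order one or two has such a determinant, so $m\geq3$.

The adjugate~$Q$ of~$B$ is an invertible $0,\pm1$ matrix whose $2\times2$ minors are multiples of~$d$.
If $Q_{ij}=0$, then two nonzero entries $Q_{il}$ and $Q_{kj}$ give a $2\times2$ minor equal to~$\pm1$, which is impossible.
Thus $Q$ is a $\pm1$ matrix.
Its $2\times2$ minors lie in $\{0,\pm2\}$ and are not all zero, so $d=\pm2$.

Modulo two, we now have $Q=\one\one^{\sfT}$ and $BQ=QB=0$.
Hence $\one$ lies in both kernels.
The cofactors of~$B$ are odd, so both kernels have dimension one.
Finally, if $m=3$, then the rows of~$B$ are the three distinct vectors of weight two.
\end{proof}

The second lemma is also known; see~\cite[Proposition~2.1]{CV}.

\begin{lemma}\label{lem:odd}
A complement minimally non-totally unimodular matrix~$B$ has odd order~$m$.
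\end{lemma}
\begin{proof}
Choose an entry $B_{ij}=1$.
The row-$i$ complement changes the weight~$w$ of column~$j$ to $m+1-w$.
Both weights are even by Lemma~\ref{lem:camion}.
\end{proof}

\section{The parity graph}\label{sec:graph}

Let $B$ be a $0,1$ matrix whose rows $b_1,\ldots,b_m$ have even weight.
Unless stated otherwise, sums and dot products of vectors are taken over~$\F_2$.
The \emph{parity graph}~$G_B$ has vertices $1,\ldots,m$, with $i$ adjacent to~$j$ when $b_i\cdot b_j=1$.
It has no loops, and its adjacency matrix is $BB^{\sfT}$ over~$\F_2$.

A row-$i$ complement keeps the row weights even.
Since $b_i\cdot b_i=0$, we have
\begin{equation}\label{eq:switch}
    \begin{split}
        b_i\cdot(b_j+b_i)&=b_i\cdot b_j,\\
        (b_j+b_i)\cdot(b_k+b_i)&=b_j\cdot b_k+b_i\cdot b_j+b_i\cdot b_k.
    \end{split}
\end{equation}
Thus the edges at~$i$ do not change, and the adjacency of two vertices $j,k\neq i$ is reversed precisely when one of them is a neighbor of~$i$ and the other is not.

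For the rest of this section, $B$ is complement minimally non-totally unimodular of order~$m$.

\begin{lemma}\label{lem:even-set}
All degrees in~$G_B$ are even.
Moreover, if $S$ is a nonempty set of vertices such that every vertex of~$G_B$ has an even number of neighbors in~$S$, then $S=\{1,\ldots,m\}$.
\end{lemma}
\begin{proof}
The first claim follows from $BB^{\sfT}\one=0$.
For the second, the incidence vector~$x$ of~$S$ satisfies $BB^{\sfT}x=0$, so $B^{\sfT}x\in\{0,\one\}$ by~\eqref{eq:kernel}.
The vector $B^{\sfT}x$ is a sum of rows of~$B$ and so has even weight, whereas $\one$ has odd weight by Lemma~\ref{lem:odd}.
Hence $B^{\sfT}x=0$, and~\eqref{eq:kernel} gives $x=\one$.
\end{proof}

Write $2K_2$ for the graph formed by two disjoint edges.

\begin{lemma}\label{lem:forbidden}
If $m>3$, then $G_B$ has no triangle and no induced~$2K_2$.
\end{lemma}
\begin{proof}
Since $\det C_3=2$ and $m>3$, no matrix in~$\cO(B)$ contains~$C_3$.

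Suppose that the vertices $1,2,3$ form a triangle.
For $T\subseteq\{1,2,3\}$, let $n_T$ count the columns whose support meets $\{1,2,3\}$ exactly in~$T$.
Whenever $\{i,j,k\}=\{1,2,3\}$, the equalities $b_i\cdot b_j=1$ and $b_i\cdot b_i=0$ read
$$
    n_{ij}+n_{123}\equiv1 \wideand n_i+n_{ij}+n_{ik}+n_{123}\equiv0 \pmod 2.
$$
If $n_{123}$ is even, then $n_{12},n_{13},n_{23}$ are odd, so $B$ contains~$C_3$.
If $n_{123}$ is odd, then $n_{12},n_{13},n_{23}$ are even and $n_1,n_2,n_3$ are odd.
In this case $B$ contains the first of the matrices
$$
    \begin{bmatrix}
        1&1&0&0\\
        1&0&1&0\\
        1&0&0&1
    \end{bmatrix} \wideand
    \begin{bmatrix}
        1&0&1&1\\
        1&1&0&1\\
        1&1&1&0
    \end{bmatrix}.
$$
A column complement of~$B$ turns it into the second, which contains~$C_3$.
Both cases are impossible, so $G_B$ has no triangle.

Now suppose that the edges $ij$ and $kl$ form an induced~$2K_2$, and let $B'$ be the row-$i$ complement of~$B$.
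By~\eqref{eq:switch}, the vertices $j,k,l$ form a triangle in~$G_{B'}$.
This contradicts the previous paragraph, applied to~$B'$.
\end{proof}

\begin{proposition}\label{prop:cycle}
If $m>3$, then $m=5$ and $G_B$ is a $5$-cycle.
\end{proposition}
\begin{proof}
Suppose that $G_B$ is bipartite, and let $S$ be one part of a bipartition with both parts nonempty.
Each vertex has either all or none of its neighbors in~$S$, and its degree is even.
This contradicts Lemma~\ref{lem:even-set}.

Hence $G_B$ has a shortest odd cycle $Z=v_1v_2\cdots v_r$, which is induced.
If $r\geq7$, then $v_1v_2$ and $v_4v_5$ form an induced~$2K_2$.
So Lemma~\ref{lem:forbidden} gives $r=5$.

A vertex~$v$ outside~$Z$ has at most two neighbors on~$Z$, as there is no triangle.
It cannot have exactly one, say~$v_1$, since $vv_1$ and $v_3v_4$ would then form an induced~$2K_2$.
Therefore every vertex of~$G_B$, on~$Z$ or not, has zero or two neighbors on~$Z$.
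By Lemma~\ref{lem:even-set}, the cycle~$Z$ passes through all vertices.
\end{proof}

\section{The classification}\label{sec:proof}

We first verify that the two matrices of Theorem~\ref{thm:main} have the required property.

\begin{lemma}\label{lem:examples}
Both $C_3$ and $C_5$ are complement minimally non-totally unimodular.
\end{lemma}
\begin{proof}
The matrix~$C_3$ has determinant~$2$, and its smaller minors lie in $\{0,\pm1\}$.
Each complement only exchanges two of its rows or two of its columns.
This settles the case of~$C_3$.

We claim that every $B\in\cO(C_5)$ has the following three properties.
They hold for~$C_5$, so it suffices to check that a complement preserves them.
\begin{enumerate}
    \item \emph{All rows and columns have even weight.}
    A row complement adds rows of even weight, and it changes a column weight~$w$ to $w$ or $6-w$.
    Column complements are symmetric.
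    \item \emph{The determinant is $\pm2$.}
    Over the reals, the row-$i$ complement is obtained by subtracting row~$i$ from the other rows, negating the columns in the support of row~$i$, and negating row~$i$.
    Column complements are again symmetric.
    \item \emph{The graph $G_B$ is a $5$-cycle.}
    By~\eqref{eq:switch}, the row-$v_1$ complement turns the cycle $v_1v_2v_3v_4v_5$ into the cycle $v_1v_2v_4v_3v_5$.
    The column-$j$ complement sends each row~$b$ to $b+(b\cdot z)z$, where $z$ has a zero in position~$j$ and ones elsewhere.
    This map preserves dot products over~$\F_2$, because $z\cdot z=0$.
\end{enumerate}

By~(2), the matrix~$B$ is not totally unimodular.
If it is not minimal, then it has a proper minimally non-totally unimodular submatrix~$U$.
By Lemma~\ref{lem:camion}, the order of~$U$ is $3$ or~$4$, and its rows and columns have even weight.
If the order is~$4$, then by~(1) the remaining row of~$B$ vanishes in the four columns of~$U$, and hence also in the fifth.
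This contradicts~(2).
If the order is~$3$, then $U$ is a permuted copy of~$C_3$, and by~(1) each of its rows continues with $00$ or $11$ in the other two columns.
These three rows form a triangle in~$G_B$, which contradicts~(3).
\end{proof}

As in~\cite[Section~5]{CV}, a matrix of order five is brought to~$C_5$ by at most one column complement.
There the column is found from the inverse matrix; here we find it by counting.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:examples} gives one direction.
For the other, let $B$ be complement minimally non-totally unimodular of order~$m$.
Lemma~\ref{lem:camion} covers the case $m=3$, so by Proposition~\ref{prop:cycle} we may assume that $m=5$ and that $G_B$ is a $5$-cycle.

Every row or column has weight two or four, and we call it \emph{light} or \emph{heavy} accordingly.
Counting the ones of~$B$ shows that the number~$t$ of heavy rows is also the number of heavy columns.
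The rows are distinct, since $\det B\neq0$.
Thus two heavy rows share exactly three ones, and two light rows with a one in the same column share exactly one.
In both cases the two rows are adjacent in~$G_B$.
As $G_B$ has no triangle, we get $t\leq2$, and each column has at most two ones in light rows.

Suppose that $t>0$.
A heavy column has at least two ones in heavy rows, so $t=2$.
The two heavy rows share ones in three columns, and only two columns are heavy.
Hence some column~$j$ has its ones exactly in the two heavy rows.
The column-$j$ complement makes these two rows light and does not change the other rows.

We may therefore assume that $t=0$.
Order the rows along the $5$-cycle~$G_B$.
Any two cyclically consecutive rows share a one in some column, and this column has no other ones because it is light.
This determines all five columns, and they are the columns of~$C_5$.
\end{proof}

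\end{document}
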